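# Dynamical coexistence at zero field in polydisperse hard spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of one hundred polydisperse hard spheres indicate a first-order transition in the ensemble of trajectories biased by local structure, possibly ending in a critical point near packing fraction 0.58. We treat the same model and dynamics rigorously. At fixed particle number, long trajectories produce no transition. When particle number and duration both diverge, we prove a first-order transition at zero field for every packing fraction below $\pi/\sqrt{18}\simeq0.74$. The population of defective icosahedra vanishes at every negative field. At every positive field it is at least the equilibrium population of any denser system in this range. The jump never closes, so this line of transitions has no critical point in the range.

## I. Introduction

A liquid approaching its glass transition contains fast and slow regions side by side. Dynamic facilitation theory relates this heterogeneity to a first-order transition in the space of trajectories [1]. For kinetically constrained lattice models the transition can be proved, because a few immobile sites block the whole system [2,3]. For off-lattice glass formers the evidence comes from small systems, with trajectories classified by mobility [4] or by the population of a locally favored structure (LFS) [5–7].

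Campo and Speck [8] studied $N=100$ hard spheres with 10% polydispersity, biased by a field $\mu$ conjugate to the LFS population. Their data follow first-order finite-size scaling in the observation time up to packing fraction $\phi=0.57$. By extrapolation they proposed a critical point at $\phi_c\simeq0.58$, while noting that it might move with $N$. A subsequent review [9] leaves the termination of the coexistence line open and calls for finite-size studies.

Large systems have another route to a transition. Jack, Thompson and Sollich [10,11] used fluctuating hydrodynamics and one-dimensional simulations to show that a very weak bias can make a conserved density phase separate. Nemoto *et al.* [12] argued, for active particles, that holding a dense cluster together has subextensive cost. This mechanism is theirs, and the use of variational bounds follows Ref. [2]. To our knowledge, these ideas have not led to a proof for a three-dimensional off-lattice glass former. At high density one cannot rely on hydrodynamics, ergodicity or a known equilibrium phase.

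Here we give a proof for the model of Ref. [8] that needs none of these. The main result, Theorem 2, establishes a first-order transition, locates it exactly, and bounds the populations on both sides. Theorem 1 shows that the limit $N\to\infty$ is necessary. Theorem 3 bounds the coexistence field in finite systems.

## II. Model

### A. Hard spheres

We take $N$ spheres of unit mass with diameters $\sigma_i=0.7+0.3(i-1)/(N-1)$ in a periodic cube of side $L>2$, and write

$$\phi=\sum_i\frac{\pi\sigma_i^3}{6L^3},\qquad \phi_{\rm cp}=\frac{\pi}{\sqrt{18}}.$$

The spheres move freely and collide elastically. At intervals $\delta t$ all velocities are redrawn from the Maxwell distribution at unit temperature. The motion is defined for almost all initial conditions [13]. Equilibrium is the uniform distribution on configurations $\mathbf R=(\mathbf r_1,\dots,\mathbf r_N)$ without overlaps.

### B. Local structure

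Let $h_j\in\{0,1\}$ indicate whether particle $j$ belongs to a given motif, and let $\hat n=N^{-1}\sum_jh_j$. We always assume the first two of the following properties, and use the third where stated.

* **(M1)** $h_j$ is a fixed function of the relative positions of the centers within a distance $r_0\ge1$ of $j$. It vanishes if there are no other centers there.
* **(M2)** There is a finite cluster of centers, with mutual distances above 1, such that in isolation it and all its small perturbations contain a particle with $h=1$.
* **(M3)** If configurations converge locally to a close-packed stack of hexagonal layers, with sphere diameter in $[0.7,1]$, then eventually $h=0$ for the particle at the origin.

The LFS of Ref. [8] is the defective icosahedron 10B, which is built from pentagonal bipyramids. It has all three properties under the standard bond rule of the topological cluster classification [14]. That rule bonds $i$ and $k$ when they are within a cutoff, which we take above 1.1, and

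$$r_{ik}^2<0.82\,(r_{ij}^2+r_{jk}^2)\quad\text{for all } j \text{ with } r_{ij}<r_{ik}.$$

Property (M1) is immediate, and a centered icosahedron of radius 1.01 gives (M2).

For (M3), consider a close packing with diameter $d$. Touching pairs are bonded. Any other pair has $r_{ik}\ge\sqrt2d$, and $i$ touches a sphere $j$ within $45^\circ$ of the direction of $k$. Then $r_{ij}^2+r_{jk}^2\le r_{ik}^2$, so there is no bond. Both conclusions survive small perturbations. In this bond network two spheres have at most four common neighbors, so no pentagonal bipyramid occurs.

### C. Ensemble of trajectories

Trajectories start in equilibrium and consist of $K+1\ge2$ frames, taken at thermostat times. The spacing $\Delta t$ is an even multiple of $\delta t$; in Ref. [8], $\Delta t=50\,\delta t$. Let $n$ be the average of $\hat n$ over the frames and put $V=N(K+1)$. The dynamical free energy, biased population and susceptibility are

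$$\psi(\mu)=\frac1V\ln\langle e^{\mu Vn}\rangle,\qquad \langle n\rangle_\mu=\psi'(\mu),\qquad\chi(\mu)=\psi''(\mu).$$

The *thermodynamic limit* means any sequence $N,K\to\infty$ at fixed $\phi$. Since $\psi$ is convex and 1-Lipschitz, with $\psi(0)=0$, every such sequence has convergent subsequences. The equilibrium population is $n_{\rm eq}(\phi)=\liminf_{N\to\infty}\langle\hat n\rangle$.

For a set $A$ of configurations, let $S(A)$ be the probability that all frames lie in $A$. We call $\tau(A)=-V^{-1}\ln S(A)$ the *cost* of $A$. For $\mu>0$ we have $\psi(\mu)\ge\mu m-\tau(\hat n\ge m)$, and convexity gives $\psi'(\mu)\ge\psi(\mu)/\mu$. Arguing in the same way at $-\mu$, we obtain

$$\langle n\rangle_\mu\ge m-\frac{\tau(\hat n\ge m)}{\mu},\qquad \langle n\rangle_{-\mu}\le m+\frac{\tau(\hat n\le m)}{\mu}.\tag{1}$$

## III. Results

### A. There is no transition at fixed particle number

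Neither the dynamics nor the shooting and shifting moves of path sampling can leave a connected component of configuration space. For fixed $N$ we therefore consider one component.

**Theorem 1.** *For each $N$, the following holds for all $\phi$ outside a finite set that contains no rational number. Start from the uniform distribution on any connected component. As $K\to\infty$, $\psi$ and all its derivatives converge, uniformly on bounded intervals of $\mu$, to a real-analytic function and its derivatives.*

The proof is in Appendix A. The analogous statement for finite Markov chains is classical, and its role in finite-size scaling is discussed in Ref. [15]. For hard spheres the work lies in showing that the transition operator is compact.

In particular, $\chi$ stays bounded as $K\to\infty$. The law $\chi^*/V\to(\Delta n)^2/4$, which Ref. [8] uses to relate the peak susceptibility to the jump $\Delta n$, can describe only an intermediate range of durations at $N=100$.

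### B. Separated states persist at vanishing cost

We bound costs by a static probability in a weak trap. Let

$$W(\mathbf R)=\Lambda\sum_iu_i(\mathbf r_i/L),$$

where $\Lambda\ge0$ and each $u_i$ is a 1-Lipschitz function from the unit torus to $[0,1]$. Let $\mathbb P_W$ be the equilibrium distribution reweighted by $e^{-W}$. The trap is only a device of the proof and does not act on the dynamics.

**Lemma 1.** *For all $N$, $K$ and every measurable set $A$,*

$$\tau(A)\le-\frac1N\ln\mathbb P_W(A)+\Lambda\Big(\frac1K+\frac{\Delta t}{L}\Big).\tag{2}$$

*Proof.* Let $U$ be the Markov operator for the time $\Delta t/2$, acting on functions of $\mathbf R$ with the equilibrium inner product. Liouville's theorem and time reversal make $U$ self-adjoint. The operator between frames is $T=U^2$.

Collisions conserve kinetic energy. Hence, from any initial configuration, the mean of $\sum_i|\mathbf v_i|\le(N\sum_i\mathbf v_i^2)^{1/2}$ never exceeds $\sqrt3N$. The mean change of $W$ in the time $\Delta t/2$ is therefore at most $\kappa=\Lambda N\Delta t/L$. For $f=e^{-W/2}$, Jensen's inequality gives $Uf\ge e^{-\kappa/2}f$.

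Put $g=1_Af$ and $p=\|g\|^2/\|f\|^2=\mathbb P_W(A)$. By the Cauchy–Schwarz inequality,

$$(g,Tg)=\|Ug\|^2\ge\frac{(g,Uf)^2}{\|f\|^2}\ge pe^{-\kappa}\|g\|^2 .$$

The operator $T_A=1_AT1_A$ has nonnegative kernel and nonnegative spectrum, and $0\le g\le1$. Thus

$$S(A)=(1,T_A^K1)\ge(g,T_A^Kg)\ge\|g\|^2(pe^{-\kappa})^K,$$

where the last step is Jensen's inequality for the spectral measure of $g$. Inserting $\|g\|^2\ge pe^{-\Lambda N}$ gives (2). ∎

A strong trap can hold different particles in different regions. Fix finitely many disjoint closed cubes $Q_a$ of sides $b_a<1$ in the unit torus. Divide the particles into groups, one for each cube. We require that each group, in a box of side $\ell_a=b_aL$, has packing fraction at most some constant $\phi''<\phi_{\rm cp}$.

In the associated *compartment state* $\nu$, the groups are independent and each is in equilibrium in its own periodic box of side $\ell_a$. We write $\nu(I)$ for the probability that their combined population $\hat n$ lies in $I$. The $\epsilon$-neighborhood of $I$ is denoted $I^\epsilon$.

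**Proposition 1.** *Fix a compartment state and $\epsilon>0$. Let $I$ be an interval, which may depend on $N$.*

*(i) If $\nu(I)\ge e^{-o(N)}$, then $\tau(\hat n\in I^\epsilon)\to0$ in the thermodynamic limit.*

*(ii) If $\nu(I)\ge1-e^{-cN}$ with $c>0$, then $\tau(\hat n\in I^\epsilon)\le C(K^{-1}+N^{-1/3})$ for all large $N$ and all $K$.*

Appendix B derives this from Lemma 1 by comparing the soft trap with the periodic boxes.

### C. The population jumps at zero field

Define

$$n_*(\phi)=\sup_{\phi\le\phi'<\phi_{\rm cp}}n_{\rm eq}(\phi').$$

**Theorem 2.** *For each $\phi_1<\phi_{\rm cp}$ there is $\Delta>0$ such that, for all $0<\phi\le\phi_1$ and all $\mu>0$, the following hold in the thermodynamic limit.*

*(a) $\liminf\,[\langle n\rangle_\mu-\langle n\rangle_{-\mu}]\ge\Delta$.*

*(b) $\liminf\,\langle n\rangle_\mu\ge n_*(\phi)$.*

*(c) Under (M3), $\psi(-\mu)\to0$ and $\langle n\rangle_{-\mu}\to0$.*

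Every limiting free energy thus has a kink at $\mu=0$. For 10B the population jumps there from exactly zero to at least $\max\{\Delta,n_*(\phi)\}$.

*Proof of (a).* We construct two compartment states that differ only in the density of a small amount of gas.

First consider $N_0$ spheres in equilibrium in a large periodic box of side $\ell$, at small number density $\rho=N_0/\ell^3$. Given the other centers, each center is uniform on a set of volume at least $\ell^3/2$. By (M1),

$$\langle\hat n\rangle\le\tfrac{8\pi}{3}r_0^3\rho .\tag{3}$$

For a lower bound, enclose the cluster of (M2) in a cubic test cell of side $b$, keeping it farther than $r_0$ from the faces. Let $k_0$ be its number of centers and $v_0>0$ the configuration volume of its admissible perturbations. Place $\lfloor\ell/b\rfloor^3$ disjoint test cells in the box. At a fixed small density $\rho_1\le1/(4b^3)$, at least $\ell^3/(2b^3)$ of them contain no center, in every configuration.

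Fix a cell and a set of $k_0$ labels. Let $X$ be the configuration volume of the other spheres with no center in that cell. Configurations with the cell empty have volume at most $\ell^{3k_0}X$. Those in which the chosen spheres are alone in the cell and form the cluster have volume at least $v_0X$. Different label sets give disjoint events, so

$$\mathbb P(\text{cluster in the cell})\ge\binom{N_0}{k_0}\frac{v_0}{\ell^{3k_0}}\,\mathbb P(\text{cell empty}).$$

Summing over cells gives $\langle\hat n\rangle\ge c_1>0$ for large $N_0$ and density near $\rho_1$. By (3), we can choose $\rho_2<\rho_1$ such that $\langle\hat n\rangle\le c_1/8$ at densities near $\rho_2$.

Now choose $\phi'\in(\phi_1,\phi_{\rm cp})$ and an integer $q$ with $\phi_1/\phi'<1-q^{-3}$. Divide the unit torus into $q^3$ cubic blocks. Set aside $N_0=\lfloor xN\rfloor$ spheres, and split the rest into $q^3-1$ groups of equal volume, up to a bounded error. Assign these groups to cubes of volume $\phi/[\phi'(q^3-1)]<q^{-3}$, centered in distinct blocks. Their packing fractions are at most $\phi'+o(1)$.

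Assign the $N_0$ spheres to a cube in the last block, with limiting number density $\rho_1$ in the first state and $\rho_2$ in the second. Both cubes fit if $x>0$ is small, and one choice of $x$ works for all $\phi\le\phi_1$.

In the first state the gas has population at least $c_1/2$ with probability at least $c_1/2$. In the second it has population at most $c_1/4$ with probability at least $1/2$. The motif count of the other groups has the same law in both states, and takes some value $Ny_N$ with probability at least $1/(N+1)$. Proposition 1(i) therefore applies to the intervals

$$\Big[y_N+\frac{N_0c_1}{2N},\,1\Big]\quad\text{and}\quad\Big[0,\,y_N+\frac{N_0c_1}{4N}\Big].$$

Subtracting the two inequalities in (1) and letting $\epsilon\to0$ proves (a) with $\Delta=xc_1/4$.

*Proof of (b).* For $\phi'=\phi$, convexity gives $\langle n\rangle_\mu\ge\langle\hat n\rangle$. For $\phi'>\phi$, put all spheres in one cube of volume $\phi/\phi'$. Then $\nu$ is exactly the equilibrium state at $\phi'$. Since $0\le\hat n\le1$, the event $\hat n\ge n_{\rm eq}(\phi')-2\epsilon$ has $\nu$-probability at least $\epsilon$ for large $N$. Apply Proposition 1(i) and (1), and let $\epsilon\to0$.

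*Proof of (c).* Sort the spheres by size and split them into $q^3$ consecutive groups of equal volume, up to a bounded error. Assign them to cubes of volume $\phi/(\phi'q^3)$, one per block, where $\phi<\phi'<\phi_{\rm cp}$. Diameters within a group differ by $O(q^{-3})$.

Shrinking every sphere to the smallest diameter in its group leaves $\hat n$ unchanged. It turns each compartment into a periodic packing of equal spheres. Their packing fraction is arbitrarily close to $\phi_{\rm cp}$ when $q$ is large and $\phi'$ is close to $\phi_{\rm cp}$. By Lemma 3 of Appendix C, every such packing has $\hat n\le\epsilon$. Thus $\nu([0,\epsilon])=1$, and Proposition 1(ii) gives

$$\tau(\hat n\le2\epsilon)\le C(K^{-1}+N^{-1/3}).\tag{4}$$

The claims follow from (1) and $-2\epsilon\mu-\tau(\hat n\le2\epsilon)\le\psi(-\mu)\le0$. ∎

### D. The coexistence field vanishes with system size

We say that the equilibrium population *concentrates* at $\phi$ if, for every $\epsilon>0$, the event $|\hat n-n_{\rm eq}(\phi)|>\epsilon$ has probability exponentially small in $N$. This is a static hypothesis, which Theorem 2 did not need.

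**Theorem 3.** *Suppose the population concentrates at $\phi$ and at $\phi'\in(\phi,\phi_{\rm cp})$, and let $n_{\rm eq}(\phi)<m<n_{\rm eq}(\phi')$. Define $\mu_m$ by $\langle n\rangle_{\mu_m}=m$ at packing fraction $\phi$. There are $c,C>0$ such that, for all large $N$ and all $K$,*

$$\frac cK\le\mu_m\le C\Big(\frac1K+\frac1{N^{1/3}}\Big).$$

*Proof.* For the upper bound, use the single cube of part (b) above. Apply Proposition 1(ii) and (1) with a threshold strictly between $m$ and $n_{\rm eq}(\phi')$.

For the lower bound, choose $\epsilon>0$ with $n_{\rm eq}(\phi)+2\epsilon<m$. There is $c'>0$ with $\mathbb P(\hat n>n_{\rm eq}+\epsilon)\le e^{-c'N}$. Convexity of the exponential and stationarity give $\langle e^{2\mu Vn}\rangle\le\langle e^{2\mu V\hat n}\rangle$. At $\mu=c'/[2(K+1)]$ this yields

$$\psi(2\mu)\le2\mu(n_{\rm eq}+\epsilon)+V^{-1}\ln2 .$$

Together with $\psi(\mu)\ge\mu\langle\hat n\rangle$, we find

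$$\langle n\rangle_\mu\le\frac{\psi(2\mu)-\psi(\mu)}{\mu}\le n_{\rm eq}+2\epsilon+o(1)<m,$$

where $o(1)\to0$ as $N\to\infty$, uniformly in $K$. ∎

## IV. Discussion

Theorem 2 restricts the scenarios of Refs. [8,9] for large hard-sphere systems. A critical point at $\mu_c=0$, where the jump would vanish, is excluded at every $\phi<\phi_{\rm cp}$, including $\phi\simeq0.58$. This conclusion is unconditional.

Suppose in addition that $n_{\rm eq}(\phi')>n_{\rm eq}(\phi)$ for some $\phi'\in(\phi,\phi_{\rm cp})$. Then no phase with the equilibrium population survives at any $\mu>0$, and the transition to LFS-rich trajectories also lies at $\mu=0$. For small $\phi$ this condition follows from (3) and the bound $\langle\hat n\rangle\ge c_1$. At high density it agrees with the growth of the 10B population measured in Ref. [8], but we have not proved it. Those data concern a small, possibly metastable fluid, whereas $n_{\rm eq}$ refers to full equilibrium.

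Our trial states are inhomogeneous and serve only as bounds. We do not claim that they dominate the biased ensemble, or that they are the glass observed at $N=100$. We have not determined $\psi$ for $\mu>0$. Further transitions there remain possible, with both coexisting populations at least $n_*(\phi)$.

Part (a) holds for every motif satisfying (M1) and (M2), even in a dilute gas. A first-order transition in the thermodynamic limit is therefore not by itself evidence of glassiness. The mechanism also survives swap dynamics. Lemma 1 uses only reversibility, $T=U^2$ and a bound on the mean change of $W$. It thus holds, with another constant, for continuous-time Metropolis dynamics with bounded steps. In part (b) all $u_i$ coincide, so exchanging two spheres leaves $W$ unchanged, and (b) remains true when swap moves are added.

## V. Conclusions

For thermostatted polydisperse hard spheres, lengthening trajectories at fixed $N$ gives a smooth crossover. Increasing $N$ as well gives a first-order transition at exactly zero field, at every packing fraction below $\pi/\sqrt{18}$. For defective icosahedra the free energy vanishes at all negative fields, and the jump is at least the largest equilibrium population reached by compression within this range. It remains open whether the homogeneous glass of small systems persists as a separate phase at positive field.

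## Appendix A: Analyticity at fixed $N$

Between thermostat times, the lifted configuration follows a billiard trajectory in $\mathbb R^{3N}$. Its walls are the convex cylinders $|\mathbf r_i-\mathbf r_j-L\mathbf k|\le\sigma_{ij}$, with $\mathbf k\in\mathbb Z^3$ and $\sigma_{ij}=(\sigma_i+\sigma_j)/2$. We discard the null set of trajectories that have grazing or multiple collisions or end on a wall. We show that one thermostat step has a bounded transition density.

*Exceptional packing fractions.* Put $\mathbf s=\mathbf R/L\in[0,1]^{3N}$ and $g_w=|\mathbf s_i-\mathbf s_j-\mathbf k|^2/\sigma_{ij}^2$ for $w=(i,j,\mathbf k)$. Contact means $g_w=L^{-2}$, and only $\mathbf k\in\{-1,0,1\}^3$ can occur. Call $L$ exceptional if the contacts of some configuration satisfy $\sum_w\omega_w\nabla g_w=0$ with $\omega_w\ge0$ and $\sum_w\omega_w=1$. These are the balanced configurations of Ref. [16].

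For a fixed set of walls, consider the pairs $(\mathbf s,\omega)$ that satisfy this relation and have all $g_w$ equal. They form a semialgebraic set over $\mathbb Q$, hence a finite union of connected smooth manifolds [17]. Along a curve in one of these, the common value obeys $\dot g=\sum_w\omega_w\nabla g_w\cdot\dot{\mathbf s}=0$. It therefore takes finitely many values, which are algebraic by the Tarski–Seidenberg theorem. If $\phi$ is rational, $L^3$ is a rational multiple of $\pi$, so $L$ is not exceptional.

*Number of collisions.* Burago, Ferleger and Kononenko [18] proved the following for billiards with smooth convex walls. Suppose that, near a point and for every set of walls through it, the distance to their intersection is at most a constant times the largest distance to one of them. Then trajectory segments within some neighborhood of the point have boundedly many collisions.

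If $L$ is not exceptional, Gordan's alternative gives at each boundary point a direction entering all walls through it. These walls thus contain a common ball, with center $z$ and radius $r$. If $y$ is within distance $d$ of each of some of these walls, convexity puts $(ry+dz)/(r+d)$ in their intersection. This point is within $d|z-y|/r$ of $y$, which verifies the hypothesis. By compactness, any segment of unit length has at most some number $J$ of collisions.

*Number of trajectories.* Fix both endpoints and the sequence of walls. The length of a polygonal path is a convex function of its vertices, each ranging over its solid cylinder. The reflection law is the first-order condition for a minimum, so every billiard trajectory is a minimizer.

Along the segment joining two minimizers the total length is constant, so each edge length is affine. Their first edges then have the same direction. Their total lengths also agree, so the two trajectories coincide (compare Ref. [19]).

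A trajectory of length at most $l$ from a given point can meet only $O(l^3)$ walls and has at most $Jl$ collisions. A given final configuration has $O(l^{3N})$ lifts within reach. Hence at most $e^{Cl\ln(l+1)}$ such trajectories join two given configurations.

*Jacobian.* Vary the initial velocity by $\mathbf e$ at fixed initial position. During free flight $|\delta\mathbf R|$ is convex in time. At a convex wall $|\delta\mathbf R|$ is preserved and $\delta\mathbf R\cdot\delta\mathbf v$ does not decrease, which is the standard dispersing property [20]. Thus $|\delta\mathbf R(t)|\ge t|\mathbf e|$. The map from initial velocity to final position therefore has Jacobian at least $(\delta t)^{3N}$.

Combining these estimates, the transition density is at most

$$\big(2\pi\,\delta t^2\big)^{-3N/2}\sum_{l\ge1}e^{Cl\ln(l+1)}\,e^{-(l-1)^2/(2\delta t^2)}<\infty .$$

*Spectrum.* It follows that $T_\mu=e^{\mu N\hat n/2}\,T\,e^{\mu N\hat n/2}$ is compact. For real $\mu$ it is positive semidefinite. Free flights make its kernel positive on $B\times B$ for every small ball $B$ in the component, so connectedness makes it irreducible. Its largest eigenvalue $\lambda(\mu)$ is then simple and isolated, with a positive eigenfunction [21].

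Since $T_\mu$ is entire in $\mu$, analytic perturbation theory [21] gives

$$\langle e^{\mu Vn}\rangle=\big\langle e^{\mu N\hat n/2}\,T_\mu^Ke^{\mu N\hat n/2}\big\rangle=a(\mu)\lambda(\mu)^K[1+O(\theta^K)].$$

This holds uniformly in a complex neighborhood of each real $\mu$, with $\theta<1$ and with $a,\lambda$ analytic and nonzero. Taking logarithms and using Cauchy's formula proves Theorem 1. ∎

## Appendix B: Soft traps and compartments

**Lemma 2.** *For $\varphi<\phi_{\rm cp}$ there is $c>0$ with the following property. Let $D$ be a fixed finite union of boxes and let $L$ be large. Any $k$ spheres with diameters in $[0.7,1]$ and total volume at most $\varphi|D|L^3$ can be placed inside $LD$, with configuration volume at least $(c|D|L^3)^k$.*

*Proof.* Choose $\gamma>0$ with $\varphi(1+\gamma)^6<(1-\gamma)\phi_{\rm cp}$. Sort the spheres into $M=M(\gamma)$ classes. Class $s$ has $k_s$ spheres, with diameters in $[d_s/(1+\gamma),d_s]$, and carries a share $w_s$ of the total sphere volume.

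Cut $LD$ by parallel planes into slices with volume shares $(1-\gamma)w_s+\gamma/M$. Fill slice $s$ with an fcc packing of balls of diameter $(1+\gamma)d_s$. Only $O(L^2)$ sites are lost at the boundary, so the number of sites satisfies $m_s\ge k_s+c'|D|L^3$, with $c'>0$ depending only on $\gamma$.

There are $m_s!/(m_s-k_s)!\ge(m_s/e)^{k_s}$ assignments of spheres to sites. Each center can then move independently within $\gamma d_s/2$ of its site. ∎

To prove Proposition 1, let $u_i$ be the distance to the cube assigned to particle $i$. Let $Y$ be the product of the configuration volumes of the periodic compartments. For a set $E$ of populations, let $Y_W(E)$ be the integral of $e^{-W}$ over allowed configurations of the full box with $\hat n\in E$.

We claim that for every $\zeta>0$ there is $\Lambda$ such that, for large $N$ and all $E$,

$$Y_W(E^\zeta)\ge Y\nu(E),\tag{B1}$$

$$Y_W(E)\le e^{\zeta N}Y\nu(E^\zeta)+e^{-N}Y.\tag{B2}$$

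For (B1), cut each periodic compartment open and place it in $LQ_a$. This creates no overlaps, gives $W=0$, and changes $h_j$ for only $O(L^2)$ particles.

For (B2), we choose a small $\xi$, then $\eta\ll\xi$, and then $\Lambda$. The constants $c,C$ below do not depend on these choices.

*Step 1: stray particles.* Call particle $i$ stray if $u_i>\eta$. Configurations with more than $\eta N$ strays contribute at most $L^{3N}e^{-\Lambda\eta^2N}$. Lemma 2 gives $Y\ge(cL^3)^N$, so this is below $e^{-N}Y$ for large $\Lambda$. From now on there are at most $\eta N$ strays.

*Step 2: a window in each compartment.* The non-stray centers of group $a$ lie in a cube of side $\ell_a+2\eta L$. Regard them as a configuration in a periodic box of side $\ell_a'=\ell_a+2\eta L+1$, which creates no overlaps.

By averaging over translations, some cubic window of side $(1-\xi)\ell_a$ contains centers carrying at least a fraction $[(1-\xi)\ell_a/\ell_a']^3$ of their sphere volume. Enlarge its side by 1 so that its corner can be taken at an integer point. There are at most $L^3$ such windows.

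Keep the non-stray spheres of the group whose centers lie in the window, and call its other members displaced. The displaced spheres have total volume at most

$$\phi''\ell_a^3[1-(1-\xi)^3]+C\eta L^3 .$$

Their number, summed over groups, is $k\le C\xi N$.

*Step 3: reinsertion.* Put each window, with its contents, at the center of a periodic box of side $\ell_a$. On the kept coordinates this is an injective piecewise translation, so it preserves volume.

Consider the region outside the concentric cube of side $(1-\xi+\eta)\ell_a$. It is empty and has volume at least $\xi\ell_a^3$. Since $\eta\ll\xi$, the displaced spheres of the group would fill at most a fraction $(\phi''+\phi_{\rm cp})/2$ of it. By Lemma 2, all displaced spheres can be inserted in these regions with configuration volume at least $(c\xi L^3)^k$. Their original positions ranged over a volume at most $L^{3k}$.

*Step 4: counting.* The value of $h_j$ can change only within $r_0$ of a cut, or of the old or new position of a displaced sphere. Non-stray particles of different groups are farther apart than $r_0$. The hard cores bound the local density, so $\hat n$ changes by at most $C(\xi+1/L)<\zeta$.

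For fixed windows and displaced labels, the contribution to $Y_W(E)$ is therefore at most $(c\xi)^{-k}Y\nu(E^\zeta)$. Summing over windows and over label sets with $k\le C\xi N$ gives a total prefactor at most $e^{CN\xi\ln(1/\xi)}$. This is below $e^{\zeta N}$ for small $\xi$, which proves (B2).

*Proof of Proposition 1.* For (i), take $\zeta<\epsilon$. Use (B1) with $E=I$ and (B2) with $E=[0,1]$ to obtain

$$\mathbb P_W(\hat n\in I^\epsilon)\ge\frac{\nu(I)}{e^{\zeta N}+e^{-N}} .$$

Lemma 1 gives $\limsup\tau\le\zeta$, and $\zeta$ is arbitrary.

For (ii), take $\zeta<\min(\epsilon,c)$, with $c$ as in the hypothesis. Apply (B2) to the complement of $I^\epsilon$, whose $\zeta$-neighborhood misses $I$. The weight of this complement is $o(Y)$, while (B1) gives $Y_W(I^\epsilon)\ge Y/2$. Hence $\mathbb P_W(\hat n\in I^\epsilon)\ge1/2$ for a fixed $\Lambda$ and all large $N$. Since $L$ is of order $N^{1/3}$, Lemma 1 completes the proof. ∎

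## Appendix C: Nearly optimal packings

We use the following results from Hales's proof of the Kepler conjecture [22, Sec. 1]. A packing of unit-radius balls is saturated if no ball can be added. Each center $v$ of such a packing has a *decomposition star* $D_v$, which is the cluster of nearby centers with combinatorial markings. The stars lie in a compact space, in which convergence entails convergence of the clusters. This space carries a continuous score $s$, with maximum $s_0$, such that:

1. At every maximizer, the centers within distance 2.51 of $v$ form the twelve-ball kissing arrangement of fcc or hcp.
2. For a constant $\alpha>0$, the sum of $\operatorname{vol}(\text{Voronoi cell of }v)-\sqrt{32}-\alpha[s_0-s(D_v)]$ over the centers in a ball of radius $R$ is at least $-O(R^2)$.

We also use that a packing in which every ball has one of these two arrangements is a stack of hexagonal layers [23, Sec. 1.3]. The next lemma follows from these results by compactness.

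**Lemma 3.** *Assume (M3). For each $\epsilon>0$ there is $\gamma>0$ such that every packing of equal spheres in a large periodic cube, with diameter in $[0.7,1]$ and packing fraction at least $\phi_{\rm cp}-\gamma$, has $\hat n\le\epsilon$.*

*Proof.* Rescale to unit radius and add balls periodically until the packing is saturated. By the Kepler bound, the added balls form a fraction $O(\gamma)$ of the total. By property 2, the mean deficit $s_0-s(D_v)$ is $O(\gamma)$.

Call a center bad if it was added or if its deficit exceeds $\gamma^{1/2}$. Bad centers form a fraction $O(\gamma^{1/2})$. The centers within distance $\gamma^{-1/12}$ of a bad one therefore form a fraction $O(\gamma^{1/4})$.

If the lemma failed, there would be packings with $\gamma\to0$, each having an original center with $h=1$ and no bad center within $\gamma^{-1/12}$. Move that center to the origin. Pass to a subsequence along which the original diameters converge and the packings converge locally.

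At each center of the limit, a further subsequence of stars converges to a maximizer of $s$. By property 1, the limit is a stack of hexagonal layers. The added balls recede to infinity, so the original packings have the same limit. This contradicts (M3). ∎

## References

[1] D. Chandler and J. P. Garrahan, Annu. Rev. Phys. Chem. **61**, 191 (2010).

[2] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk and F. van Wijland, Phys. Rev. Lett. **98**, 195702 (2007).

[3] T. Bodineau and C. Toninelli, Commun. Math. Phys. **311**, 357 (2012).

[4] L. O. Hedges, R. L. Jack, J. P. Garrahan and D. Chandler, Science **323**, 1309 (2009).

[5] T. Speck, A. Malins and C. P. Royall, Phys. Rev. Lett. **109**, 195703 (2012).

[6] F. Turci, C. P. Royall and T. Speck, Phys. Rev. X **7**, 031028 (2017).

[7] R. Pinchaipat *et al.*, Phys. Rev. Lett. **119**, 028004 (2017).

[8] M. Campo and T. Speck, J. Chem. Phys. **152**, 014501 (2020); arXiv:1910.12045.

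[9] C. P. Royall, F. Turci and T. Speck, J. Chem. Phys. **153**, 090901 (2020); arXiv:2003.03700.

[10] R. L. Jack, I. R. Thompson and P. Sollich, Phys. Rev. Lett. **114**, 060601 (2015).

[11] I. R. Thompson and R. L. Jack, Phys. Rev. E **92**, 052115 (2015).

[12] T. Nemoto, É. Fodor, M. E. Cates, R. L. Jack and J. Tailleur, Phys. Rev. E **99**, 022605 (2019).

[13] R. K. Alexander, *The infinite hard-sphere system*, Ph.D. thesis, University of California, Berkeley (1975).

[14] A. Malins, S. R. Williams, J. Eggers and C. P. Royall, J. Chem. Phys. **139**, 234506 (2013).

[15] T. Nemoto, R. L. Jack and V. Lecomte, Phys. Rev. Lett. **118**, 115702 (2017).

[16] Y. Baryshnikov, P. Bubenik and M. Kahle, Int. Math. Res. Not. **2014**, 2577.

[17] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry* (Springer, 1998).

[18] D. Burago, S. Ferleger and A. Kononenko, Ann. Math. **147**, 695 (1998).

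[19] L. Stojanov, Commun. Math. Phys. **124**, 217 (1989).

[20] Ya. G. Sinai and N. I. Chernov, Russ. Math. Surv. **42**(3), 181 (1987).

[21] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorems XII.8 and XIII.43.

[22] T. C. Hales, Ann. Math. **162**, 1065 (2005); see also arXiv:math/9811078, Sec. 1.

[23] T. C. Hales, *Dense Sphere Packings* (Cambridge University Press, 2012).
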